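\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\mre}{Re}

\begin{document}
\title[Order functions and the last problem of Bohr]{Order functions of Dirichlet series and the last problem of Bohr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohr showed that a convex function which reaches zero with slope at most $-1$ is the order function of an ordinary Dirichlet series. Kahane found examples with flatter slopes, and proved that every order function satisfies
\[\mu\left(\sigma+\mu(\sigma)+\tfrac12\right)=0.\]
We show that if the Lindel\"of hypothesis holds, then this is the only restriction on convex functions which reach zero with slope at most $-\frac12$. In the same range we determine all pairs of summability and order functions. For arbitrary slopes, we show that Kahane's condition becomes sufficient when the inner $\mu(\sigma)$ is multiplied by $\frac23$. The Lindel\"of hypothesis is a consequence of the recently announced proof of the Riemann hypothesis.
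\end{abstract}

\maketitle

\section{Introduction}
Let $f(s)=\sum_{n\geq1}a_nn^{-s}$ be a somewhere convergent Dirichlet series that continues to an entire function of polynomial growth in every right half-plane. Writing $s=\sigma+it$, we set
\[\mu_f(\sigma)=\inf\left\{\beta\geq0\,:\,f(\sigma+it)=O\big((1+|t|)^\beta\big)\right\}.\]
By an \emph{order function} we mean a function on $\mathbb{R}$ that arises in this way. Every order function is convex and vanishes for large $\sigma$. We call a convex function $\mu\colon\mathbb{R}\to[0,\infty)$ a \emph{profile} if it vanishes for large $\sigma$ but not identically. Its smallest zero is denoted by $\omega_\mu$, and its \emph{final slope} is the left derivative at $\omega_\mu$.

In his last paper, Bohr~\cite{Bohr1952} proved that every profile with final slope at most $-1$ is an order function. He asked whether this condition is also necessary, noting that for the alternating zeta function it is equivalent to the Lindel\"of hypothesis
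\begin{equation} \label{eq:LH}
\zeta\left(\tfrac12+it\right)=O_\varepsilon\big((1+|t|)^\varepsilon\big)\qquad\text{for every }\varepsilon>0.
\end{equation}
Kahane~\cite{Kahane1989} showed that it is not necessary, by constructing series in a half-plane with final slopes arbitrarily close to $-\frac12$. He also proved \cite[Theorem~3.1]{Kahane1989} that if $\mu=\mu_f$, then
\begin{equation} \label{eq:kahane}
\omega_\mu\leq\sigma+\mu(\sigma)+\frac12
\end{equation}
for every $\sigma$. He left open whether \eqref{eq:kahane} is sharp for ordinary Dirichlet series. Our account of his results follows the survey~\cite{Furmaniak}. What remains of Bohr's problem can be put as follows.

\begin{problem}
Is every profile that satisfies \eqref{eq:kahane} an order function?
\end{problem}

Brevig and Kouroupis~\cite{BK2026} recently adapted Bohr's constructions to the space $\mathscr{H}^2$ of Dirichlet series with square-summable coefficients, and obtained sharp relations between mean values, order, and convergence. Their examples have final slope below $-1$. The present paper is about the flatter slopes.

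All our results assume \eqref{eq:LH}, which follows from the Riemann hypothesis \cite[\S14.2]{Titchmarsh1986}. A proof of the latter has been announced by Alp\"oge in the form of a machine-checked formalization; see the accounts in \cite{Pintz} and \cite[\S4]{Criteria}. We have not examined that proof, so we keep the hypothesis in the statements. If the proof is correct, then they are unconditional.

Our first result solves the problem in the range of slopes explored by Kahane.

\begin{theorem} \label{thm:main}
Assume \eqref{eq:LH}. A profile $\mu$ with final slope at most $-\frac12$ is an order function if and only if it satisfies \eqref{eq:kahane}. It is the order function of an element of $\mathscr{H}^2$ if and only if, in addition, $\omega_\mu\leq\frac12$.
\end{theorem}

For example, there is an entire function $f$ in $\mathscr{H}^2$ with
\[\mu_f(\sigma)=\max\left(0,\ \frac14-\frac{\sigma}{2},\ -\sigma\right).\]
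Here equality holds in \eqref{eq:kahane} for every $\sigma\leq-\frac12$. Thus, if Bohr's condition holds for the alternating zeta function, then other series violate it as badly as \eqref{eq:kahane} permits.

Bohr studied $\mu_f$ together with the summability function. Let $\psi_f(\sigma)$ be the infimum of those $r\geq0$ for which
\[\lim_{x\to\infty}\sum_{n<x}a_nn^{-s}\left(1-\frac nx\right)^r\]
exists on the line $\mre s=\sigma$. If $\mu=\mu_f$ is a profile, then so is $\psi=\psi_f$, and $\omega_\psi$ is the abscissa of convergence. It is classical (see \cite{Bohr1952}) that
\begin{equation} \label{eq:pair}
\psi\text{ has final slope at most }-1,\qquad \psi\leq\mu\leq\psi+1,\qquad \omega_\mu\leq\omega_\psi+1.
\end{equation}
The last inequality holds because the abscissa of absolute convergence is at most $\omega_\psi+1$. The full statement of Bohr's theorem is that two profiles $\psi$ and $\mu$ with final slopes at most $-1$ and $\psi\leq\mu\leq\psi+1$ are the summability function and the order function of one series. We extend it as follows.

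\begin{theorem} \label{thm:pair}
Assume \eqref{eq:LH}. Let $\psi$ and $\mu$ be profiles, where $\mu$ has final slope at most $-\frac12$. There is a Dirichlet series $f$ with $\psi_f=\psi$ and $\mu_f=\mu$ if and only if \eqref{eq:kahane} and \eqref{eq:pair} hold.
\end{theorem}

For final slopes between $-\frac12$ and $0$ we fall short of a characterization. We obtain a sufficient condition that keeps Kahane's constant $\frac12$ and loses only in the coefficient of $\mu$.

\begin{theorem} \label{thm:twothirds}
Assume \eqref{eq:LH}. If a profile $\mu$ satisfies
\[\omega_\mu\leq\sigma+\frac23\,\mu(\sigma)+\frac12\]
for every $\sigma$, then it is an order function.
\end{theorem}

The loss disappears as the slope tends to $0$. To quantify this, fix $0<\lambda<1$ and let $L(\lambda)$ be the supremum of the lengths of the intervals on which an order function can have constant slope $-\lambda$. As noted in~\cite{Furmaniak}, it follows from \eqref{eq:kahane} that $L(\lambda)\leq\frac{1}{2(1-\lambda)}$.

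\begin{corollary} \label{cor:length}
Assume \eqref{eq:LH}. If $\frac12\leq\lambda<1$, then $L(\lambda)=\frac{1}{2(1-\lambda)}$. Moreover,
\[L(\lambda)=\frac{1}{2(1-\lambda)}+O(\lambda^2)\qquad\text{as }\lambda\to0^+.\]
\end{corollary}

We now describe the proofs. As in the work of Bohr and Kahane, the series are lacunary sums of Dirichlet polynomials. A tangent of slope $-1/A$ calls for a polynomial of length $N$ with a peak at a height $T\approx N^A$. Like Brevig and Kouroupis, we start from a block of the zeta function translated vertically by $T$. For us, however, $T$ is much larger than $N$, and it is \eqref{eq:LH} that gives square-root cancellation away from the peak.

This is not enough, because the polynomial must also be negligible for $|t|$ almost as large as $N$. Since the coefficients sit on the integers, whatever we subtract at these heights reappears at every larger height. The main task is to control this error. If $A\leq2$, then Bohr's finite differences produce an error that \eqref{eq:LH} bounds just well enough, and every $T$ will do for this bound. If $A>2$, then we subtract a shorter piece. In this case \eqref{eq:LH} shows that the error, viewed as a Dirichlet polynomial in $T$, has small coefficients in the mean square, and a moment estimate supplies a good $T$.

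\subsection*{Organization}
Sections~\ref{sec:main}, \ref{sec:pair}, and~\ref{sec:twothirds} contain the proofs of Theorems~\ref{thm:main}, \ref{thm:pair}, and~\ref{thm:twothirds}, respectively. The last two are independent of each other, but both rely on Section~\ref{sec:main}. Corollary~\ref{cor:length} is proved at the end of Section~\ref{sec:twothirds}.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}
We first isolate the properties that the polynomials must have.

\begin{definition}
Let $0<\kappa\leq A$. The pair $(\kappa,A)$ is \emph{attainable} if for all $\varepsilon>0$ and $R>0$ there are arbitrarily large $N$ for which we can find $T$ in $[N^A,2N^A]$ and
\[P(s)=\sum_{N/2\leq n\leq4N}a_nn^{-s}\]
with the following properties.
\begin{enumerate}
\item[(a)] We have $|a_n|\leq N^\varepsilon$ for every $n$, and $|P(iT)|\geq N^{1-\varepsilon}$.
\item[(b)] If $|t|\leq N^{\kappa-\varepsilon}$, then $|P(it)|\leq N^{-R}$.
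\item[(c)] If $\kappa<A$ and $|t|\leq N^A$, then
\[|P(it)|\leq N^{\frac12+\varepsilon}\max\left(1,\frac{|t|}{N^\kappa}\right)^{\delta},\qquad\text{where }\delta=\frac{1}{2(A-\kappa)}.\]
\end{enumerate}
\end{definition}

The exponent $\delta$ is chosen so that (c) meets the trivial bound at $|t|=N^A$. To compare these polynomials with a profile $\mu$, we use the transform
\[h(B)=\inf_{\sigma\in\mathbb{R}}\big(\sigma+B\mu(\sigma)\big),\qquad B>0.\]
It is concave and nondecreasing, with values in $[-\infty,\omega_\mu]$. If $h(A)$ is finite, then $\sigma\mapsto(h(A)-\sigma)/A$ is the highest line of slope $-1/A$ below $\mu$. Note that \eqref{eq:kahane} says precisely that $\omega_\mu\leq h(1)+\frac12$.

We also need a way to pass between vertical lines. Fix a smooth function $\Phi$ that is supported in $(\frac14,8)$ and equals $1$ on $[\frac12,4]$. By Mellin inversion,
\[\Phi(y)y^{-\alpha}=\int_{\mathbb{R}}K_\alpha(v)y^{-iv}\,dv\]
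for real $\alpha$, where $K_\alpha$ decays faster than any power, locally uniformly in $\alpha$. If $F(s)=\sum a_nn^{-s}$ is a Dirichlet polynomial, then
\begin{equation} \label{eq:conv}
\sum_na_n\Phi(n/N)n^{-\alpha-s}=N^{-\alpha}\int_{\mathbb{R}}K_\alpha(v)N^{iv}F(s+iv)\,dv.
\end{equation}

\begin{lemma} \label{lem:assemble}
Let $\mu$ be a profile and let $\mathscr{A}$ be a nonempty countable set of positive numbers. Suppose that for every $A$ in $\mathscr{A}$ the number $h(A)$ is finite, and that there is an attainable pair $(\kappa,A)$ with
\begin{equation} \label{eq:hcond}
h(A)\leq h(\kappa)+\frac12.
\end{equation}
Then there is an entire Dirichlet series $f$, of polynomial growth in every right half-plane, such that
\[\sup_{A\in\mathscr{A}}\frac{h(A)-\sigma}{A}\leq\mu_f(\sigma)\leq\mu(\sigma)\]
for every $\sigma$. If $\omega_\mu\leq\frac12$, then $f$ belongs to $\mathscr{H}^2$.
\end{lemma}

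\begin{proof}
Let $A_1,A_2,\ldots$ be a sequence in $\mathscr{A}$ in which every element occurs infinitely often. Set
\[\varepsilon_j=\frac{1}{j(3+\mu(-j))}\qquad\text{and}\qquad R_j=j+|h(A_j)|.\]
Choose $N_j$, $T_j$, and $P_j$ from the definition with these parameters, such that $N_j\geq16N_{j-1}$ and $N_j^{\varepsilon_j}\geq2^j$. We put
\begin{equation} \label{eq:f}
f=\sum_{j=1}^\infty F_j,\qquad\text{where }F_j=N_j^{h(A_j)-1-\frac1j}P_j.
\end{equation}
By (a), the coefficients of $F_j$ are at most $2^{-j}N_j^{\omega_\mu-1}$. Hence the Dirichlet series $f$ converges absolutely for $\sigma\geq\omega_\mu$, and it belongs to $\mathscr{H}^2$ if $\omega_\mu\leq\frac12$.

We claim that if $\sigma\geq-j$, then
\begin{equation} \label{eq:axis}
|F_j(it)|\leq4\cdot2^{-j}N_j^\sigma(1+|t|)^{\mu(\sigma)}
\end{equation}
for every real $t$. We drop the index on the parameters while proving this. If $|t|\leq N^{\kappa-\varepsilon}$, then (b) gives $|F_j(it)|\leq N^{-j-1}$, which suffices. Otherwise we define $B\geq\kappa$ by $N^B=\max(|t|,N^\kappa)$ and show that
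\begin{equation} \label{eq:hB}
N^{h(A)-1}|P(it)|\leq4N^{h(B)+\varepsilon}.
\end{equation}
If $B\geq A$, then this follows from (a) and $h(A)\leq h(B)$. If $B<A$, then we write $B=\theta A+(1-\theta)\kappa$. By (c), the left-hand side of \eqref{eq:hB} is at most $N^\varepsilon$ times $N$ raised to the power
\[\theta h(A)+(1-\theta)\left(h(A)-\tfrac12\right)\leq\theta h(A)+(1-\theta)h(\kappa)\leq h(B).\]
Here we used \eqref{eq:hcond} and the concavity of $h$. This proves \eqref{eq:hB}. Since $h(B)\leq\sigma+B\mu(\sigma)$ and $N^B\leq N^\varepsilon|t|$, we obtain
\[|F_j(it)|\leq4N^{\sigma+\varepsilon(1+\mu(\sigma))-\frac1j}|t|^{\mu(\sigma)}\leq4N^{\sigma-2\varepsilon}|t|^{\mu(\sigma)},\]
and \eqref{eq:axis} follows.

Inserting \eqref{eq:axis} into \eqref{eq:conv} with $\alpha=\sigma$ and $s=it$, we find that
\begin{equation} \label{eq:line}
|F_j(\sigma+it)|\ll2^{-j}(1+|t|)^{\mu(\sigma)}
\end{equation}
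for $j\geq-\sigma$. The implied constant is independent of $j$ and $t$, and locally uniform in $\sigma$. Therefore $f$ is entire, it has polynomial growth in every right half-plane, and $\mu_f\leq\mu$.

For the lower bound, fix $\sigma$ and $\beta>\mu_f(\sigma)$. We apply \eqref{eq:conv} to each term of \eqref{eq:f}, with $N=N_j$, $\alpha=-\sigma$, and $s=\sigma+iT_j$. Only $F_j$ meets the support of $\Phi(\cdot/N_j)$, and \eqref{eq:line} lets us sum under the integral sign. Thus
\[F_j(iT_j)=N_j^\sigma\int_{\mathbb{R}}K_{-\sigma}(v)N_j^{iv}f(\sigma+iT_j+iv)\,dv\ll N_j^{\sigma+A_j\beta},\]
with a constant independent of $j$. On the other hand, $|F_j(iT_j)|\geq N_j^{h(A_j)-2/j}$ by (a). Letting $j\to\infty$ with $A_j=A$, we conclude that $h(A)\leq\sigma+A\beta$.
\end{proof}

It remains to find attainable pairs. From now on, $w\geq0$ is a fixed smooth function supported in $[1,2]$ with integral $1$, and
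\[Z(u)=\sum_nw(n/N)n^{iu}.\]
Implied constants may depend on $A$, $\kappa$, $\varepsilon$, $R$, and the fixed smooth functions, but never on $N$, $T$, or $t$. A quantity is \emph{negligible} if it is $O(N^{-j})$ for every $j$. Since $\varepsilon$ is arbitrary and $N$ is large, it suffices to verify (a) and (c) up to implied constants and with a fixed multiple of $\varepsilon$ in the exponent.

\begin{lemma} \label{lem:steep}
If $0<A\leq1$, then $(A,A)$ is attainable.
\end{lemma}

\begin{proof}
Take $T=N^A$ and $a_n=w(n/N)n^{iT}$, so that $P(it)=Z(T-t)$. Then (a) is clear and (c) is void. If $|t|\leq T/2$, then $u=T-t$ satisfies $T/2\leq u\leq3N/2$. By Poisson summation,
\[Z(u)=\sum_{m\in\mathbb{Z}}\int w(y/N)\,e^{i(u\log y-2\pi my)}\,dy.\]
None of the phases has a stationary point. Integration by parts bounds the term $m=0$ by $O_j(NT^{-j})$ and the other terms by $O_j(N(N|m|)^{-j})$. This gives (b).
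\end{proof}

The hypothesis \eqref{eq:LH} enters only through the next lemma, where we need the dependence on $X$.

\begin{lemma} \label{lem:lindelof}
Assume \eqref{eq:LH}. Let $X\geq1$ and let $g$ be a smooth function supported in $[\frac14,8]$ with $g^{(j)}\ll_jX^j$ for every $j\geq0$. Then
\[\sum_ng(n/N)n^{iu}\ll_{\varepsilon,j}N\left(1+\frac{|u|}{X}\right)^{-j}+N^{\frac12}X^{\frac12}(X+|u|)^\varepsilon\]
for every real $u$ and every $j\geq0$.
\end{lemma}

\begin{proof}
Let $\widetilde g(z)=\int g(y)y^{z-1}\,dy$. Mellin inversion and a shift of the contour show that the sum equals
\[\widetilde g(1+iu)N^{1+iu}+\frac{1}{2\pi}\int_{\mathbb{R}}\widetilde g\left(\tfrac12+iv\right)N^{\frac12+iv}\zeta\left(\tfrac12+iv-iu\right)dv.\]
The first term is handled by integration by parts. Plancherel's theorem, applied to $g(y)$ and $yg'(y)$, gives
\[\int_{\mathbb{R}}\left|\widetilde g\left(\tfrac12+iv\right)\right|^2\left(1+\frac{v^2}{X^2}\right)dv\ll1.\]
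If $\varepsilon<\frac14$, then \eqref{eq:LH} gives
\[\int_{\mathbb{R}}\left|\zeta\left(\tfrac12+iv-iu\right)\right|^2\left(1+\frac{v^2}{X^2}\right)^{-1}dv\ll X(X+|u|)^{2\varepsilon}.\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Set $\Delta\varphi(n)=\varphi(n)-\varphi(n+1)$. The use of high powers of $\Delta$ to make a polynomial small at low heights goes back to Bohr~\cite{Bohr1949}.

\begin{lemma} \label{lem:difference}
Assume \eqref{eq:LH}. If $1<A\leq2$, then $(1,A)$ is attainable.
\end{lemma}

\begin{proof}
Fix an integer $r$ with $r\varepsilon>R+1$, and take $N$ so large that $2^r\leq N^{\varepsilon}$. We use
\begin{equation} \label{eq:Pdiff}
P(s)=\sum_nw(n/N)n^{iT}\Delta^r(n^{-s}).
\end{equation}
Its coefficients are $O(1)$, and expanding $\Delta^r$ gives
\begin{equation} \label{eq:expand}
P(it)=\sum_{m=0}^r(-1)^m\binom rm\sum_nw(n/N)\left(1+\frac mn\right)^{-it}n^{i(T-t)}.
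\end{equation}
To choose $T$, we put $t=T$ in \eqref{eq:expand} and average over $N^A\leq T\leq2N^A$. The term $m=0$ equals $N+O(1)$. If $m\geq1$, then $\log(1+m/n)\gg1/N$, so the average of the corresponding term is $O(N^{2-A})$. Since $A>1$, there is a $T$ with $|P(iT)|\geq N/2$. This proves (a).

The difference $\Delta^r(n^{-it})$ is, up to sign, an average of the $r$th derivative of $y^{-it}$ over $n\leq y\leq n+r$. If $|t|\leq N^{1-\varepsilon}$, then it is $O(N^{-r\varepsilon})$, and (b) follows from the choice of $r$.

For $N^A/2\leq|t|\leq N^A$, the bound $P(it)\ll N$ is enough for (c). Suppose that $|t|\leq N^A/2$. We apply Lemma~\ref{lem:lindelof} to the inner sums in \eqref{eq:expand}, with
\[g(y)=w(y)\left(1+\frac{m}{Ny}\right)^{-it},\qquad X=1+\frac{|t|}{N},\qquad u=T-t.\]
Since $u/X\gg N$, the first term in that lemma is negligible. Hence
\[P(it)\ll N^{\frac12+\varepsilon}\left(1+\frac{|t|}{N}\right)^{\frac12}.\]
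This gives (c), because $\delta=\frac{1}{2(A-1)}\geq\frac12$ when $A\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity of \eqref{eq:kahane} is Kahane's theorem. If $f$ is in $\mathscr{H}^2$, then it converges absolutely for $\sigma>\frac12$, so $\omega_\mu\leq\frac12$.

For the converse, let $q<\omega_\mu$ be rational and let $-1/A_q$ be the right derivative of $\mu$ at $q$. By convexity,
\begin{equation} \label{eq:tangent}
h(A_q)=q+A_q\mu(q).
\end{equation}
The assumption on the final slope gives $0<A_q\leq2$. If $A_q\leq1$, then we take $\kappa=A_q$ and use Lemma~\ref{lem:steep}. If $A_q>1$, then we take $\kappa=1$ and use Lemma~\ref{lem:difference}. In this case \eqref{eq:hcond} holds because
\[h(A_q)\leq\omega_\mu\leq h(1)+\tfrac12\]
by \eqref{eq:kahane}. Lemma~\ref{lem:assemble} now provides $f$ with $\mu_f\leq\mu$. By \eqref{eq:tangent}, equality holds at every rational $q<\omega_\mu$, and hence everywhere by continuity. If $\omega_\mu\leq\frac12$, then $f$ is in $\mathscr{H}^2$.
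\end{proof}

\section{Proof of Theorem~\ref{thm:pair}} \label{sec:pair}
We will add a series built from the polynomials \eqref{eq:Pdiff} to one of Bohr's series. The following lemma shows that this does not disturb the summability function.

\begin{lemma} \label{lem:summability}
Suppose that every $P_j$ in \eqref{eq:f} is of the form \eqref{eq:Pdiff}. Then
\[\psi_f(\sigma)\leq\max(0,\omega_\mu-1-\sigma).\]
\end{lemma}

\begin{proof}
Fix an integer $m\geq0$ and a point $s$ with $\sigma>\omega_\mu-1-m$. Let $\varphi(y)$ equal $y^{-s}(1-y/x)^m$ for $y<x$ and $0$ for $y\geq x$. The contribution of $F_j$ to the Riesz mean of order $m$ is
\begin{equation} \label{eq:riesz}
N^{h(A_j)-1-\frac1j}\sum_nw(n/N)n^{iT_j}\Delta^r\varphi(n),
\end{equation}
where $N=N_j$ and $r=r_j$. Since $r_j\to\infty$, we have $r>m$ for all large $j$. For these $j$,
\[\sum_{N\leq n\leq2N}|\Delta^r\varphi(n)|\leq2^r\sum_{N\leq n\leq3N}|\Delta^{m+1}\varphi(n)|.\]
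The sum on the right is at most the total variation of $\varphi^{(m)}$ on $[N,4N]$. This variation is $O_{s,m}(N^{-\sigma-m})$, uniformly in $x$. As $2^r\leq N^{\varepsilon_j}\leq N^{1/j}$, it follows that \eqref{eq:riesz} is
\[O_{s,m}\big(N_j^{\omega_\mu-1-\sigma-m}\big),\]
uniformly in $x$. This bound is summable in $j$, and \eqref{eq:riesz} tends to $F_j(s)$ as $x\to\infty$. By dominated convergence, the series is summable of order $m$ at $s$.

We have shown that $\psi_f(\sigma)\leq m$ for $\sigma>\omega_\mu-1-m$ and $m=0,1,2,\ldots$. The result follows from the convexity of $\psi_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The necessity was explained in the introduction. Suppose that \eqref{eq:kahane} and \eqref{eq:pair} hold, and set
\[\mu_1(\sigma)=\max\left(0,\ \sup_{0<A\leq1}\frac{h(A)-\sigma}{A}\right).\]
Since $h(1)$ is finite, this is a profile. Its final slope is at most $-1$, and $\mu_1\leq\mu\leq\psi+1$. Every tangent to $\psi$ at a point left of $\omega_\psi$ has slope at most $-1$ and lies below $\mu$, so $\psi\leq\mu_1$. Bohr's theorem therefore provides a series $g$ with $\psi_g=\psi$ and $\mu_g=\mu_1$.

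Let $\mathscr{A}$ consist of those numbers $A_q$ from the proof of Theorem~\ref{thm:main} that exceed $1$. If there are none, then $\mu_1=\mu$ and we are done. Otherwise, let $f$ be the series obtained from Lemmas~\ref{lem:assemble} and~\ref{lem:difference}. It follows from \eqref{eq:tangent} and continuity that $\max(\mu_f,\mu_g)=\mu$. Lemma~\ref{lem:summability} and \eqref{eq:pair} give
\[\psi_f(\sigma)\leq\max(0,\omega_\psi-\sigma)\leq\psi(\sigma),\]
so $\max(\psi_f,\psi_g)=\psi$.

For every complex $c$ we have $\mu_{g+cf}\leq\mu$ and $\psi_{g+cf}\leq\psi$. At a given $\sigma$, each of these inequalities is strict for at most one value of $c$, since $f$ and $g$ are linear combinations of any two of the series $g+cf$. We can therefore choose $c$ so that both are equalities at every rational $\sigma$. By continuity, they are then equalities everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm:twothirds}} \label{sec:twothirds}
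If $A>2$, then the exponent $\frac12$ obtained in the proof of Lemma~\ref{lem:difference} exceeds $\delta$. We will instead subtract only the part of $Z(T-t)$ that lies at heights $|t|\leq N^\kappa$, where $\kappa<1$.

We use the mean value theorem for Dirichlet polynomials~\cite{MV1974}. It states that if $I$ is an interval, then
\begin{equation} \label{eq:mvt}
\int_I\bigg|\sum_{n\leq M}c_nn^{it}\bigg|^2\,dt\ll(|I|+M)\sum_{n\leq M}|c_n|^2.
\end{equation}
Its dual form is
\begin{equation} \label{eq:dual}
\sum_{n\leq M}\bigg|\int_IG(\tau)n^{-i\tau}\,d\tau\bigg|^2\ll(|I|+M)\int_I|G(\tau)|^2\,d\tau.
\end{equation}

\begin{lemma} \label{lem:filter}
Assume \eqref{eq:LH}. Let $0<\kappa<1<A$, and suppose that there is an integer $k\geq1$ with
\begin{equation} \label{eq:kcond}
(k+1)\kappa\leq\min(k,A)\qquad\text{and}\qquad A\leq k(2-\kappa).
\end{equation}
Then $(\kappa,A)$ is attainable.
\end{lemma}

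\begin{proof}
Put $Y=N^\kappa$ and let $N^A\leq T\leq2N^A$. Fix smooth functions $\phi$ and $W$ with the following properties. The function $\phi$ is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. The function $W$ is supported in $[\frac12,4]$ and equals $1$ on $[\frac34,3]$. For $y>0$, we define
\begin{equation} \label{eq:b}
\begin{split}
b(y)&=\frac{1}{2\pi y}\int_{\mathbb{R}}\phi(\tau/Y)Z(T-\tau)y^{i\tau}\,d\tau\\
&=\frac Yy\sum_mw(m/N)m^{iT}\,\check\phi\left(Y\log\frac ym\right),
\end{split}
\end{equation}
where $\check\phi(x)=\frac{1}{2\pi}\int\phi(\tau)e^{i\tau x}\,d\tau$. Our polynomial is
\[P(s)=\sum_nw(n/N)n^{iT-s}-Q(s),\qquad\text{where }Q(s)=\sum_nW(n/N)b(n)n^{-s}.\]
Thus $P(it)=Z(T-t)-Q(it)$. Since $Y\leq N$, the second formula in \eqref{eq:b} shows that
\begin{equation} \label{eq:bder}
b^{(j)}(y)\ll_j(Y/N)^j\qquad\text{for }N/2\leq y\leq4N.
\end{equation}
In particular, the coefficients of $P$ and $Q$ are $O(1)$.

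We begin with the heights $|t|\leq4Y$. By \eqref{eq:bder} and Poisson summation, the sum defining $Q(it)$ differs from the corresponding integral by $O_j(N(Y/N)^j)$, which is negligible. The integral of $|b|$ over the complement of $[\frac34N,3N]$ is also negligible, by the rapid decay of $\check\phi$. Up to negligible errors, we therefore have
\[Q(it)=\int_0^\infty b(y)y^{-it}\,dy=\phi(t/Y)Z(T-t),\]
and consequently
\begin{equation} \label{eq:low}
P(it)=\big(1-\phi(t/Y)\big)Z(T-t).
\end{equation}
This proves (b).

We next consider $3Y\leq|t|\leq2N^A$. Set
\[Z_1(u)=\sum_n\frac{W(n/N)}{n/N}\,n^{iu}.\]
Lemma~\ref{lem:lindelof} with $X=1$ gives
\begin{equation} \label{eq:flat}
|Z(u)|+|Z_1(u)|\ll N^{\frac12+\varepsilon}\qquad\text{for }Y\leq|u|\leq3N^A.
\end{equation}
The first formula in \eqref{eq:b} gives
\begin{equation} \label{eq:Q}
Q(it)=\frac{1}{2\pi N}\int_{\mathbb{R}}\phi(\tau/Y)Z(T-\tau)Z_1(\tau-t)\,d\tau,
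\end{equation}
and \eqref{eq:flat} applies to both $Z$ and $Z_1$ here. Hence $Q(iT)\ll YN^{2\varepsilon}$. Taking $\varepsilon$ small, we get $|P(iT)|\geq N/2$ for every $T$, which proves (a).

To prove (c), we fix $t$ in this range and regard \eqref{eq:Q} as a Dirichlet polynomial in $T$. That is, $Q(it)=\sum_mc_m(t)m^{iT}$, where the coefficients
\[c_m(t)=\frac{w(m/N)}{2\pi N}\int_{\mathbb{R}}\phi(\tau/Y)Z_1(\tau-t)m^{-i\tau}\,d\tau\]
do not depend on $T$. It follows from \eqref{eq:dual} and \eqref{eq:flat} that
\[\sum_m|c_m(t)|^2\ll\frac1N\int_{-2Y}^{2Y}|Z_1(\tau-t)|^2\,d\tau\ll YN^{2\varepsilon}.\]
The point is that this is about $Y$ rather than $N$. Applying \eqref{eq:mvt} to the $k$th power and using the divisor bound, we obtain
\begin{equation} \label{eq:moment}
\frac{1}{N^A}\int_{N^A}^{2N^A}|Q(it)|^{2k}\,dT\ll N^{\max(k,A)-A+k\kappa+3k\varepsilon}.
\end{equation}

Now consider
\[J(T)=\int_{3Y\leq|t|\leq2N^A}|Q(it)|^{2k}\left(\frac{|t|}{Y}\right)^{-2k\delta}dt.\]
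Since $(N^A/Y)^{2k\delta}=N^k$, the integral of the weight alone is
\[O\big(N^{\max(\kappa,A-k)}\log N\big).\]
The two inequalities in \eqref{eq:kcond} imply that
\[\max(k,A)-A+k\kappa+\max(\kappa,A-k)\leq k.\]
By \eqref{eq:moment}, the average of $J(T)$ over $N^A\leq T\leq2N^A$ is therefore $O(N^{k+4k\varepsilon})$. We fix a $T$ for which $J(T)$ obeys this bound.

Let $4Y\leq|t|\leq N^A$. From \eqref{eq:conv} with $\alpha=0$ and H\"older's inequality, we get
\[|Q(it)|^{2k}\ll\int_{\mathbb{R}}|K_0(v)|\,|Q(it+iv)|^{2k}\,dv.\]
The part $|v|>Y$ is negligible, because $Q\ll N$ on the imaginary axis. The remaining part is $O\big(J(T)(|t|/Y)^{2k\delta}\big)$. We conclude that
\begin{equation} \label{eq:Qfinal}
Q(it)\ll N^{\frac12+2\varepsilon}\left(\frac{|t|}{Y}\right)^\delta.
\end{equation}

We can now verify (c). For $|t|\leq4Y$ it follows from \eqref{eq:low} and \eqref{eq:flat}. For $4Y\leq|t|\leq N^A/2$ it follows from \eqref{eq:Qfinal} and \eqref{eq:flat}. For $N^A/2\leq|t|\leq N^A$ it follows from $P(it)\ll N$.
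\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twothirds}]
We first check that for every $A>1$ there is an attainable pair $(\kappa,A)$ with $\kappa\geq\frac23$. If $A\leq2$, then Lemma~\ref{lem:difference} gives $\kappa=1$. For larger $A$ we use Lemma~\ref{lem:filter}, where \eqref{eq:kcond} holds with
\[(k,\kappa)=\begin{cases}(2,\frac23), & 2<A\leq\frac83;\\[2pt] (3,\frac23), & \frac83<A<3;\\[2pt] \left(\lfloor A\rfloor,\,1-\frac{1}{\lfloor A\rfloor}\right), & A\geq3.\end{cases}\]
The hypothesis of the theorem says that $\omega_\mu\leq h(\frac23)+\frac12$. Since $h$ is nondecreasing and $h(A)\leq\omega_\mu$, all of these pairs satisfy \eqref{eq:hcond}. For $A\leq1$ we use Lemma~\ref{lem:steep} as before. We may now apply Lemma~\ref{lem:assemble} to the numbers $A_q$ and conclude from \eqref{eq:tangent}, exactly as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
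Suppose that an order function $\mu$ has slope $-\lambda$ on $[a,a+\ell]$. Then $\mu(a)\geq\lambda\ell$, while convexity and \eqref{eq:kahane} give
\[a+\frac{\mu(a)}{\lambda}\leq\omega_\mu\leq a+\mu(a)+\frac12.\]
Hence $\ell(1-\lambda)\leq\frac12$, which is the upper bound.

For the lower bound, set $A=1/\lambda$ and let $(\kappa,A)$ be attainable with $\kappa\leq1$. The profile
\[\mu(\sigma)=\max\left(0,\ -\frac{\sigma}{A},\ -\frac{\sigma+\frac12}{\kappa}\right)\]
has $h(A)=0$ and $h(\kappa)=-\frac12$. It is an order function by Lemma~\ref{lem:assemble} with $\mathscr{A}=\{\kappa,A\}$, where we use the pairs $(\kappa,\kappa)$ and $(\kappa,A)$. It has slope $-\lambda$ on an interval of length
\[\frac{1}{2(1-\kappa\lambda)}.\]
We may take $\kappa=1$ if $\lambda\geq\frac12$, and $\kappa=1-1/\lfloor1/\lambda\rfloor=1-O(\lambda)$ if $\lambda\leq\frac13$.
\end{proof}

The proofs show that the problem stated in the introduction would have a positive answer in general if $(1,A)$ were attainable for every $A>2$. We have not been able to deduce this from \eqref{eq:LH}.

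\end{document}
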